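\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{abstract}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\title{A Short Proof of Expansion in Supercritical Random Subgraphs of Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{onecolabstract}
In 2022, Diskin and Krivelevich \cite{DK} proved that after supercritical percolation on a pseudo-random graph, large connected subsets and linear sized subsets of the giant component typically have vertex expansion $\tilde{\Omega}(\epsilon^2)$. We give a short proof of their theorem. It consists of one estimate for a search started from a set of vertices and one first moment calculation, and it quotes only the expander mixing lemma and the Chernoff bound. The proof also works under a weaker spectral assumption, and gains a factor of $\ln(1/\epsilon)$ for linear sized sets.
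\end{onecolabstract}

\section{Introduction}
In bond percolation, a model going back to the 1957 work of Broadbent and Hammersley \cite{BH}, the edges of a graph $G$ are kept independently, each with probability $p$, and one studies the resulting subgraph $G_p$. The choice $G=K_n$ gives the random graph $G(n,p)$. There, by the work of Erd\H{o}s and R\'enyi \cite{ER}, the order of the largest component is \textbf{whp}\footnote{An event holds \textbf{whp} (with high probability) if its probability is $1-o(1)$ as $n\to\infty$.} logarithmic when $p=\frac{1-\epsilon}{n}$ and linear when $p=\frac{1+\epsilon}{n}$, for any fixed small $\epsilon>0$.

This behaviour persists on pseudo-random graphs. A $d$-regular graph of order $n$ is called an $(n,d,\lambda)$-\textit{graph} if all the eigenvalues of its adjacency matrix, apart from the first, are at most $\lambda$ in absolute value; see the survey \cite{KSsurvey}. Frieze, Krivelevich and Martin \cite{FKM} proved that when $\lambda=o(d)$ the transition takes place at $p=\frac1d$. For $p=\frac{1+\epsilon}{d}$ there is \textbf{whp} a single \textit{giant component}, with roughly $2\epsilon n$ vertices.

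Diskin and Krivelevich \cite{DK} showed that this component typically expands well. They used this to find a large expander inside it, and to bound its diameter and the mixing time of the lazy random walk on it. Our purpose is to give a simple proof of their main theorem, in a slightly stronger form.

For a graph $H$ and $S\subseteq V(H)$, write $N_H(S)$ for the set of vertices outside $S$ with a neighbour in $S$, and $\partial_H(S)$ for the set of edges leaving $S$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following holds for every sufficiently small constant $\epsilon>0$. Suppose that $G=(V,E)$ is an $(n,d,\lambda)$-graph with $\frac{\lambda}{d}\le\epsilon^2$, that $p=\frac{1+\epsilon}{d}$, and that $L_1$ is a largest component of $G_p$. Then \textbf{whp}
\[
\big|N_{G_p}(S)\big|\ge\frac{c\epsilon^2|S|}{\ln\left(\frac1\epsilon\right)}
\]
for every $S\subseteq L_1$ satisfying one of the following:
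\begin{enumerate}
\item $\frac{16\ln n}{\epsilon^2}\le|S|\le\frac{\epsilon^2n}{50}$ and $G_p[S]$ is connected; or,
\item $\frac{\epsilon^2n}{50}\le|S|\le\frac{12\epsilon n}{11}$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{DK} concerns the same two families of sets. It assumes $\frac\lambda d\le\epsilon^4$, and for the second family it has $\ln^2\left(\frac1\epsilon\right)$ in the denominator, so it is contained in Theorem \ref{main}. As $|\partial_{G_p}(S)|\ge|N_{G_p}(S)|$, Theorem \ref{main} contains the edge-expansion result \cite[Theorem 2]{DK} as well.

Let us compare the two proofs. In \cite{DK}, the first family is treated by enumerating trees and matchings. The second family takes four further stages:
\begin{itemize}
\item an analysis of the Breadth First Search (BFS), in several phases, grows a component past $\frac{11\epsilon n}{10}$ vertices and then excludes components of intermediate order;
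\item a coupling of two values of $p$ turns this into edge expansion of connected sets;
\item a tree count and a martingale inequality control the small components of $G_p[S]$;
\item an estimate for vertices of high degree turns edge expansion into vertex expansion.
\end{itemize}

Here both families are treated together, and we never grow the giant or estimate its order. Given a poorly expanding set $S$, we look at $U=S\cup N_{G_p}(S)$. Only the few vertices of $N_{G_p}(S)$ can send edges out of $U$, and forbidding these edges costs a constant factor in probability per vertex. Moreover, $G_p[U]$ has few components, however many $G_p[S]$ may have. It is therefore enough to show that the components meeting a given small set are unlikely to have total order exactly $|U|$. This follows by inspecting the BFS at two moments.

The argument builds on two known ideas. Feeding a search with independent bits and counting its queries through the edge distribution of $G$ is the method of Krivelevich and Sudakov \cite{KS}, and it is also used in \cite{DK}. Closing the boundary of a connected set, so as to deduce its edge expansion from a tail bound on the order of components, appears in Pete's appendix to the paper of Chen and Peres \cite{CP}, where it is combined with a similar search; see also Pete \cite{Pete} and Hermon and Hutchcroft \cite[Proposition 3.3]{HH}. We add two things. The first is to close the boundary of $U$ rather than of $S$, with many roots allowed, which deals with vertex boundaries and disconnected sets at once. The second is the inspection of the search at its midpoint, which carries the tail bound past $\epsilon n$ (see Remark \ref{midpoint}).

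Expansion of the giant has been studied for other base graphs too: for the complete graph by Fountoulakis and Reed \cite{FR} and by Benjamini, Kozma and Wormald \cite{BKW}, and for the hypercube by Erde, Kang and Krivelevich \cite{EKK} and by Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ}. Very recently, Diskin, Kang, Krivelevich and Markbreit \cite{DKKM} used sprinkling to obtain a vertex-expansion factor of order $\frac{1}{d\log d}$ under mild isoperimetric assumptions on $G$. For infinite transitive graphs, Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven \cite{DLRSV} proved anchored isoperimetric inequalities by thinning and sprinkling. These results do not cover Theorem \ref{main}.

Section \ref{aux} contains the two standard tools and the estimate for the BFS (Lemma \ref{search}). Theorem \ref{main} is deduced in Section \ref{expansion}.

\section{Auxiliary Lemmas}\label{aux}
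From now on $G$, $\epsilon$ and $p$ are as in Theorem \ref{main}, and $n$ is large in terms of $\epsilon$. The constants in the $O(\cdot)$ notation are absolute. Any graph with an edge has an eigenvalue which is at most $-1$. Hence $\lambda\ge1$, so $d\ge\epsilon^{-2}$ is large, and
\begin{equation}\label{closed}
(1-p)^d\ge e^{-2}.
\end{equation}

For $A,B\subseteq V$, possibly overlapping, let $e(A,B)$ count the pairs $(a,b)\in A\times B$ with $ab\in E$. We need only the upper bound in the expander mixing lemma of Alon and Chung.

\begin{lemma}[{\cite{AC}; see \cite[Theorem 2.11]{KSsurvey}}]\label{eml}
All $A,B\subseteq V$ satisfy $e(A,B)\le\frac dn|A||B|+\lambda\sqrt{|A||B|}$.
\end{lemma}

The second tool is the Chernoff bound.

\begin{lemma}[{see \cite[Theorem 2.1]{JLR}}]\label{chernoff}
If $Y$ is a binomial random variable with mean $\mu>0$ and $0\le a\le\mu$, then each of $P[Y\ge\mu+a]$ and $P[Y\le\mu-a]$ is at most $\exp\left(-\frac{a^2}{3\mu}\right)$.
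\end{lemma}

For $R\subseteq V$, let $C(R)$ be the set of vertices lying in components of $G_p$ that meet $R$. The following is our key estimate.

\begin{lemma}\label{search}
Let $k\le\frac{11\epsilon n}{10}$ be a positive integer and put $\gamma_k=\epsilon-\frac{5k}{6n}$, so that $\frac{\epsilon}{12}\le\gamma_k\le\epsilon$. Then, for every $R\subseteq V$ with $1\le|R|\le\epsilon^2k$,
\[
P\big[|C(R)|=k\big]\le2\exp\left(-\frac{\gamma_k^2k}{4}\right).
\]
\end{lemma}

\begin{proof}
We find $C(R)$ by a BFS. It keeps a list of vertices $v_1,v_2,\ldots$, which initially consists of $R$. In round $i$ it goes, in a fixed order, over the edges of $G$ from $v_i$ to unlisted vertices. It queries whether each is in $G_p$, and if so it appends the other endpoint to the list. The search stops when every listed vertex has had its round, and the list is then $C(R)$. No edge is queried twice, so we may regard the answers as an initial segment of an infinite sequence $X_1,X_2,\ldots$ of independent Bernoulli$(p)$ variables. Put
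\[
Y_j=\sum_{i=1}^jX_i,\qquad h=\left\lceil\frac k2\right\rceil,\qquad t=\left\lceil\left(1-\frac{5k}{6n}-2\epsilon^2\right)dk\right\rceil.
\]
We claim that if $|C(R)|=k$, then $Y_{dh}\ge\frac{3k}{5}$ or $Y_t\le k$.

Indeed, suppose that $U=C(R)$ has $k$ vertices and that $Y_{dh}<\frac{3k}{5}$. Let $A=\{v_1,\ldots,v_h\}$, and let $B$ be the set of vertices listed by the end of round $h$. The first $h$ rounds make at most $dh$ queries, so $|B|\le|R|+Y_{dh}\le\frac{2k}{3}$. In its own round, a vertex of $A$ queries all its edges to $V\setminus B$, and a vertex of $U\setminus A$ queries all its edges to $V\setminus U$. By Lemma \ref{eml}, the total number of queries is thus at least
\begin{align*}
dk-e(A,B)-e(U\setminus A,U)&\ge dk-\frac dn\left(h\cdot\frac{2k}{3}+(k-h)k\right)-2\lambda k\\
&\ge\left(1-\frac{5k}{6n}-2\epsilon^2\right)dk.
\end{align*}
So there are at least $t$ queries. Exactly $k-|R|$ of all the answers are positive, whence $Y_t\le k$, as claimed.

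We bound the probabilities of the two events by Lemma \ref{chernoff}, noting that $k\ge\epsilon^{-2}$. Since $\frac k2\le\mathbb{E}Y_{dh}=(1+\epsilon)h\le\frac{11k}{20}$, taking $a=\frac{k}{20}$ gives
\[
P\left[Y_{dh}\ge\frac{3k}{5}\right]\le\exp\left(-\frac{k}{660}\right).
\]
Since $\mathbb{E}Y_t=pt=\left(1+\gamma_k+O(\epsilon^2)\right)k$, taking $a=\mathbb{E}Y_t-k=(1+O(\epsilon))\gamma_kk$ gives
\[
P[Y_t\le k]\le\exp\left(-(1+O(\epsilon))\frac{\gamma_k^2k}{3}\right).
\]
For small $\epsilon$, both bounds are at most $\exp\left(-\gamma_k^2k/4\right)$.
\end{proof}

\begin{remark}\label{midpoint}
Counting only the queries on edges leaving $U$ would give $\frac kn$ in place of $\frac{5k}{6n}$, and the argument would stop at $k=\epsilon n$, short of the required range. The bound on $|B|$ lets us count the edges from $A$ to $U\setminus B$ as well.
\end{remark}

\section{Expansion of the Giant}\label{expansion}
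We show that a poorly expanding set gives rise to a certain triple of sets, and that the expected number of such triples tends to zero.

\begin{proof}[Proof of Theorem \ref{main}]
Set $c=10^{-5}$ and $\alpha=c\epsilon^2/\ln\left(\frac1\epsilon\right)$. For an integer $k$ with $\frac{16\ln n}{\epsilon^2}\le k\le\frac{11\epsilon n}{10}$, put
\[
m=\lceil\alpha k\rceil\le2\alpha k,\qquad
r=\begin{cases}1&\text{if }k<\epsilon^2n/50,\\ m&\text{otherwise.}\end{cases}
\]
Consider the triples $(R,W,U)$ with $R,W\subseteq U\subseteq V$, $|R|=r$, $|W|=m$ and $|U|=k$. Call such a triple a $k$-\textit{bottleneck} if
\begin{enumerate}
\item[(a)] every component of $G_p[U]$ meets $R$; and,
\item[(b)] $G_p$ has no edge between $U\setminus W$ and $V\setminus U$.
\end{enumerate}

Suppose that $S\subseteq L_1$ belongs to one of the two families in the theorem and that $|N_{G_p}(S)|<\alpha|S|$. Let $U=S\cup N_{G_p}(S)\subseteq L_1$ and $k=|U|$. Then $|S|\le k\le(1+\alpha)\frac{12\epsilon n}{11}\le\frac{11\epsilon n}{10}$, so $k$ is in the above range. Choose $W$ of size $m$ with $N_{G_p}(S)\subseteq W\subseteq U$. Then $U\setminus W\subseteq S$, which gives (b). If $k<\frac{\epsilon^2n}{50}$, then $S$ is in the first family, so $G_p[U]$ is connected and (a) holds with $R$ any single vertex of $U$. Otherwise take $R=W$. Each vertex of $U$ is joined to $W$ by a path in $L_1$, and by (b) this path cannot leave $U$ before it meets $W$, so (a) holds again. In both cases we have found a $k$-bottleneck.

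Let $Z_k$ be the number of $k$-bottlenecks. There are fewer than $n$ values of $k$, so by Markov's inequality it suffices to prove that $\mathbb{E}Z_k=o\left(\frac1n\right)$ uniformly in $k$.

Fix a triple $(R,W,U)$, and consider the event that $G_p$ has no edge between $W$ and $V\setminus U$. It involves at most $dm$ edges of $G$, so by \eqref{closed} its probability is at least $e^{-2m}$. None of these edges is involved in (a) or (b), so this event is independent of the triple being a $k$-bottleneck. If both events occur, then $C(R)=U$. Thus
\[
P\big[(R,W,U)\text{ is a $k$-bottleneck}\big]\le e^{2m}P\big[C(R)=U\big].
\]
We sum over $W$, then over $U$, and then over $R$. As $1\le r\le\epsilon^2k$, Lemma \ref{search} gives
\[
\mathbb{E}Z_k\le\binom kme^{2m}\sum_{|R|=r}P\big[|C(R)|=k\big]\le2\binom nr\binom kme^{2m}\exp\left(-\frac{\gamma_k^2k}{4}\right).
\]
Since $\alpha k\le m\le2\alpha k$ and $\epsilon$ is small,
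\[
\binom kme^{2m}\le\left(\frac{e^3}{\alpha}\right)^m\le\epsilon^{-3m}\le\exp\left(6c\epsilon^2k\right).
\]
If $k<\frac{\epsilon^2n}{50}$, then $\binom nr=n$ and $\gamma_k\ge\epsilon-\epsilon^2$. Using $k\ge\frac{16\ln n}{\epsilon^2}$, we get
\[
\mathbb{E}Z_k\le2n\exp\left(-\frac{\epsilon^2k}{5}\right)\le2n^{-11/5}=o\left(\frac1n\right).
\]
If $k\ge\frac{\epsilon^2n}{50}$, then $\binom nr=\binom nm\le\left(\frac{50e}{\alpha\epsilon^2}\right)^m\le\epsilon^{-5m}\le\exp\left(10c\epsilon^2k\right)$. Using $\gamma_k\ge\frac{\epsilon}{12}$, we get
\[
\mathbb{E}Z_k\le2\exp\left(\left(16c-\frac1{576}\right)\epsilon^2k\right)\le2\exp\left(-\frac{\epsilon^2k}{1000}\right)=o\left(\frac1n\right).\qedhere
\]
\end{proof}

\end{document}
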